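\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[Kashin's subsystem problem]{Kashin's subsystem problem for series with monotone coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every orthonormal system has a subsystem $(\ph_{n_k})$ with $n_k\le k^{1+\vp}$ for large $k$ such that every square summable series $\sum a_k\ph_{n_k}$ converges almost everywhere once its terms are listed in decreasing order of $|a_k|^2/(1+\log n_k)$. No rearrangement occurs when the nonzero coefficients decrease in modulus, so this answers a question of Kashin for that class of series. The question for arbitrary coefficients in their original order remains open. Applications include strong laws, Lorentz coefficients, and partitions of finite systems.
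\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
An orthonormal system $(\ph_n)_{n\in\N}$ in a real or complex space $L_2(\mu)$ is called a {\em convergence system} if $\sum a_n\ph_n$ converges almost everywhere for every $(a_n)\in\ell_2$.
\end{defn}

Orthogonality alone does not make a system a convergence system. What it provides is the Rademacher--Menshov inequality
\begin{equation}\label{E:RM}
\Big\|\max_{j\le K}\Big|\sum_{n\le j}a_n\ph_n\Big|\,\Big\|_2\le(1+\log_2K)\Big(\sum_{n\le K}|a_n|^2\Big)^{1/2},
\end{equation}
and Menshov showed that the logarithm cannot be improved. All of the coefficients in his example are equal. Thus the loss is already present for very regular coefficients, such as the following ones.

\begin{defn}
We say that a sequence of scalars $(a_k)$ is {\em monotone} if $|a_j|\ge|a_k|$ whenever $j<k$ and $a_j\ne0$.
\end{defn}

There is no restriction here on the signs or on the location of the zeros. A statement about all monotone sequences is therefore a statement about all choices of signs along all further subsequences.

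Marcinkiewicz \cite{Ma} and Menshov \cite{Me} proved in 1936 that every orthonormal system has a subsystem $(\ph_{n_k})$ which is a convergence system, and Koml\'os \cite{Ko} later obtained a subsystem which remains one under every rearrangement. Bennett \cite{Be} asked whether the indices $n_k$ of a convergence subsystem can be bounded by a sequence which does not depend on the system. Kashin \cite{K} found such a sequence, of very rapid growth, and raised the following question.

\begin{problem}[Kashin]\label{P:K}
Given $\vp>0$, does every orthonormal system have a convergence subsystem $(\ph_{n_k})$ with $n_k\le k^{1+\vp}$ for all large $k$?
\end{problem}

Karagulyan \cite{Ka} showed that one can achieve $n_k\le\lambda^k$ for large $k$, for any $\lambda>1$. We know of no better published bound for general systems, even if only monotone coefficients are considered. Much more is available under integrability assumptions. If $N$ orthonormal functions are bounded in $L_p$ for some $p>2$, then the selection theorems of Bourgain \cite{B1} and Talagrand \cite{T} yield polynomially many of them whose span has equivalent $L_2$ and $L_p$ norms, and this equivalence implies a maximal inequality. See also \cite{B2} and \cite{KL} for maximal operators of bounded systems. These results do not apply to an arbitrary system, whose squares need not even be uniformly integrable.

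Our main theorem reaches the growth rate in Problem \ref{P:K} with no assumption on the system. Throughout the paper we write
$$w(n)=1+\log n.$$

\begin{thm}\label{T:main}
For every $\vp>0$ there is a constant $C$ such that every orthonormal system $(\ph_n)_{n\in\N}$ has a subsystem $(\ph_{n_k})_{k\in\N}$, with $n_k\le k^{1+\vp}$ for all large $k$, which has the following property. Let $(a_k)\in\ell_2$, and let $k_1,k_2,\dots$ list its support so that $|a_{k_i}|^2/w(n_{k_i})$ is nonincreasing. Then $\sum_i a_{k_i}\ph_{n_{k_i}}$ converges almost everywhere and
\begin{equation}\label{E:main}
\Big\|\sup_j\Big|\sum_{i\le j}a_{k_i}\ph_{n_{k_i}}\Big|\,\Big\|_2\le C\Big(\sum_k|a_k|^2\Big)^{1/2}.
\end{equation}
In particular, $\sum_k a_k\ph_{n_k}$ converges almost everywhere in its original order for every monotone $(a_k)\in\ell_2$.
\end{thm}

This gives a positive answer to Problem \ref{P:K} for monotone coefficients. It falls short of a full solution, because for general coefficients the order of summation in Theorem \ref{T:main} differs from the original one.

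By a theorem of Garsia \cite{G}, each square summable orthogonal series has some rearrangement which converges almost everywhere. That rearrangement is chosen at random, and Lewko \cite{L} has recently shown that there need not be one which works for all coefficients. The order in Theorem \ref{T:main} is explicit and depends only on the moduli of the coefficients. It amounts to hard thresholding, in the sense that
$$\lim_{\lambda\to0^+}\ \sum_{|a_k|^2\ge\lambda w(n_k)}a_k\ph_{n_k}$$
exists almost everywhere for every $(a_k)\in\ell_2$.

We deduce Theorem \ref{T:main} from a result which partitions the entire system into good subsystems. It requires only that $(\ph_n)$ be a {\em Bessel sequence with bound $1$}, meaning that $\sum_n|\langle h,\ph_n\rangle|^2\le\|h\|_2^2$ for all $h\in L_2(\mu)$, or equivalently that $\|\sum c_n\ph_n\|_2^2\le\sum|c_n|^2$ for all scalars $(c_n)$.

\begin{thm}\label{T:part}
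For every $0<\delta\le1/2$ there is a constant $C_\delta$ with the following property. If $(\ph_n)_{n\in\N}$ is a Bessel sequence with bound $1$ in $L_2(\mu)$, then $\N$ has a partition $(S_r)_{r\in\N}$ such that:
\begin{enumerate}
\item[(i)] if $n\in S_r$ then $r\le\lceil n^\delta\rceil$;
\item[(ii)] for each $r$ we have $|S_r\cap[1,N]|\ge N^{1-\delta}/12$ for all large $N$;
\item[(iii)] if $m_1,\dots,m_K$ are distinct elements of one set $S_r$, listed in any order, if $t_1\ge\dots\ge t_K>0$, and if $|c_i|^2\le t_iw(m_i)$ for all $i$, then
\begin{equation}\label{E:part}
\Big\|\max_{j\le K}\Big|\sum_{i\le j}c_i\ph_{m_i}\Big|\,\Big\|_2\le C_\delta\Big(\sum_{i\le K}t_iw(m_i)\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{thm}

It is natural to ask whether one could simply list the terms by decreasing $|a_k|$. K\"orner \cite{Kr} showed that this can produce divergence for the full trigonometric system. For general systems it can do so along every subsystem of any prescribed growth, so the weight $w$ cannot be dropped from Theorem \ref{T:main}.

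\begin{thm}\label{T:greedy}
For every sequence $(R_k)$ of natural numbers there is an orthonormal system $(\ph_n)$ on a probability space with the following property. Whenever $n_1<n_2<\cdots$ and $n_k\le R_k$ for all large $k$, there is $(a_k)\in\ell_2$ such that $\sum_{|a_k|\ge\lambda}a_k\ph_{n_k}$ diverges as $\lambda\to0^+$ on a set of positive measure.
\end{thm}

The partition in Theorem \ref{T:part} is random. Selecting at a polynomially small density, and treating coefficients from the largest to the smallest, are ideas from \cite{B1} and \cite{T}. To estimate a given sum we read its terms in order, keeping a term if it is nearly orthogonal to the running maximum of the terms kept so far. A pathwise form of Doob's inequality, due to Acciaio, Beiglb\"ock, Penkner, Schachermayer, and Temme \cite{ABPST}, bounds the maximal function of the kept terms. The discarded terms lie in a small set which is determined by the kept ones, and a random set cannot meet such sets too often. It follows that a fixed proportion of the $\ell_2$ mass can be removed, after which we repeat the procedure. The weight $w(n)$ enters as the cost of naming the index $n$ in a union bound. This kind of counting is the sample compression method of Littlestone and Warmuth \cite{LW}. Burstein, Iosevich, and Krause \cite{BIK} have recently used online compression for a different selection problem concerning bounded systems.

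Background on orthogonal series may be found in \cite{KS}. Section \ref{S:app} contains consequences of Theorem \ref{T:part}, and Section \ref{S:greedy} contains the proof of Theorem \ref{T:greedy}. The elementary estimates that we need are gathered in Section \ref{S:lem}. Theorems \ref{T:part} and \ref{T:main} are proved in Section \ref{S:sel}.

\section{Applications}\label{S:app}

In the first two applications we fix an orthonormal system and $\vp>0$, apply Theorem \ref{T:part} with $\delta=\min(\vp,1)/4$, and let $n_1<n_2<\cdots$ enumerate $S_1$. Taking $N=n_k$ in (ii) gives
\begin{equation}\label{E:growth}
n_k\le(12k)^{1/(1-\delta)}\le k^{1+\vp}\qquad\text{for all large }k.
\end{equation}

\subsection{Strong laws}

For an arbitrary orthonormal system, the Rademacher--Menshov theorem gives $b_N^{-1}\sum_{j\le N}\ph_j\to0$ almost everywhere when $(b_j)$ increases and $\sum b_j^{-2}\log^2j<\infty$. For independent variables Kolmogorov's criterion needs no logarithm. The same is true for our subsystem and for all of its subsequences.

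\begin{cor}\label{C:slln}
Let $(m_j)$ be a subsequence of $(n_k)$, let $|z_j|\le1$, and let $0<b_1\le b_2\le\cdots$ satisfy $\sum b_j^{-2}<\infty$. Then
$$\frac1{b_N}\sum_{j\le N}z_j\ph_{m_j}\to0\qquad\text{almost everywhere.}$$
\end{cor}

\begin{proof}
The numbers $t_j=b_j^{-2}/w(m_j)$ decrease. Applying \eqref{E:part} with $c_j=z_j/b_j$ and using monotone convergence, we obtain
$$\Big\|\sup_{N>J}\Big|\sum_{J<j\le N}\frac{z_j}{b_j}\ph_{m_j}\Big|\,\Big\|_2\le C_\delta\Big(\sum_{j>J}b_j^{-2}\Big)^{1/2}.$$
The right side tends to $0$, so the partial sums of $\sum z_jb_j^{-1}\ph_{m_j}$ are Cauchy almost everywhere. Now apply Kronecker's lemma.
\end{proof}

\subsection{Lorentz coefficients}

Monotonicity can be exchanged for membership in the Lorentz space $\ell_{2,1}$. We write $(a_k^*)$ for the nonincreasing rearrangement of $(|a_k|)$.

\begin{cor}\label{C:lorentz}
If $(a_k)\in\ell_2$ and $\sum a_k^*/\sqrt k<\infty$, then $\sum a_k\ph_{n_k}$ converges almost everywhere in its original order, and
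$$\Big\|\sup_j\Big|\sum_{k\le j}a_k\ph_{n_k}\Big|\,\Big\|_2\le2C_\delta\sum_{k=1}^\infty\frac{a_k^*}{\sqrt k}.$$
\end{cor}

\begin{proof}
Split the support of $(a_k)$ into sets $J_0,J_1,\dots$ with $|J_s|\le2^s$ and $|a_k|\le a^*_{2^s}$ for $k\in J_s$. The numbers $t_k=(a^*_{2^s})^2/w(n_k)$ decrease as $k$ runs through $J_s$ in increasing order. By \eqref{E:part}, the terms from $J_s$ have a maximal function of norm at most $C_\delta2^{s/2}a^*_{2^s}$. The estimate follows because $\sum_s2^{s/2}a^*_{2^s}\le2\sum_ka_k^*/\sqrt k$. When the estimate is applied to the tails of $(a_k)$, its right side tends to $0$ by dominated convergence. This gives convergence almost everywhere.
\end{proof}

\subsection{Finite systems}

In contrast to Theorem \ref{T:greedy}, no weight is needed for a finite system.

\begin{cor}\label{C:finite}
Let $0<\delta\le1/2$. Any $N$ orthonormal functions can be partitioned into at most $\lceil(2N)^\delta\rceil$ classes so that
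$$\Big\|\max_{j\le K}\Big|\sum_{i\le j}c_if_i\Big|\,\Big\|_2\le\sqrt2\,C_\delta\Big(\sum_{i\le K}|c_i|^2\Big)^{1/2}$$
whenever $f_1,\dots,f_K$ are distinct members of one class, listed in any order, and $|c_1|\ge\dots\ge|c_K|>0$.
\end{cor}

\begin{proof}
Label the functions $\ph_{N+1},\dots,\ph_{2N}$, put $\ph_n=0$ for all other $n$, and apply Theorem \ref{T:part}. Property (i) bounds the number of classes. Since $w(N)\le w(n)\le2w(N)$ for $N<n\le2N$, it remains to use \eqref{E:part} with $t_i=|c_i|^2/w(N)$.
\end{proof}

\section{Decreasing rearrangements}\label{S:greedy}

In this section we prove Theorem \ref{T:greedy}. The example is modeled on the divergent rearrangement of the Haar system found by Ul'yanov and Olevskii (see \cite{KS}). We supply a separate copy of each node of the Haar tree for every possible choice of its ancestors, and we break each node into many terms in order to control the size of its coefficients.

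\begin{proof}[Proof of Theorem \ref{T:greedy}]
Let $(\rho_n)$ be independent symmetric signs on a probability space $(\Omega,\mu)$. We will have
$$\ph_n=\mu(A_n)^{-1/2}\one_{A_n}\rho_n,$$
where $A_n$ has positive measure and is determined by $\rho_1,\dots,\rho_{n-1}$. Every such system is orthonormal.

Suppose that $\ph_1,\dots,\ph_N$ have been defined. To {\em append a window for $(A,T)$} means to put $A_n=A$ for $N<n\le N+T+R_{N+T}$. If $n_{N+T}\le R_{N+T}$, then this window contains the $T$ indices $n_{N+1},\dots,n_{N+T}$. Hence, for any subsequence as in the theorem, all but finitely many windows contain at least their prescribed number $T$ of its terms.

The construction has one stage for each $D=2,4,8,\dots$. Let $V_D$ be the set of binary words $v$ of length $|v|<D$. Order $V_D$ so that $v$ follows all words which begin with $v0$ and precedes all words which begin with $v1$. Choose odd natural numbers $T_v$ such that the numbers
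$$c_v=D^{-1}\big(2^{-|v|}/T_v\big)^{1/2}$$
strictly decrease in this order and are smaller than those of all earlier stages.

First append a window for $(\Omega,T_\emptyset)$ and label it by the empty word. We then proceed by induction on the length of the label. Suppose that a window for $(A,T_v)$ has label $v$, where $|v|<D-1$. For every subset $J$ of that window with $|J|=T_v$, append windows for
$$\Big(A\cap\Big\{\sum_{n\in J}\rho_n<0\Big\},\,T_{v0}\Big)\qquad\text{and}\qquad\Big(A\cap\Big\{\sum_{n\in J}\rho_n>0\Big\},\,T_{v1}\Big),$$
with labels $v0$ and $v1$. As $T_v$ is odd and $(\rho_n)_{n\in J}$ is independent of $A$, the two sets divide $A$ in half. Thus a set with label $v$ has measure $2^{-|v|}$. Each stage uses finitely many windows, so this defines the system.

Now let $(n_k)$ satisfy $n_k\le R_k$ for large $k$, and let $D$ be large. Starting from the empty word, choose a set $J_v$ of $T_v$ terms of $(n_k)$ in the current window with label $v$, and continue in the two windows attached to $J_v$. Let $\Omega_v$ be the set belonging to the window which contains $J_v$, and put $g_v=T_v^{-1/2}\sum_{n\in J_v}\rho_n$. For $n\in J_v$ give $\ph_n$ the coefficient $c_v$, so that
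$$\sum_{n\in J_v}c_v\ph_n=D^{-1}\one_{\Omega_v}g_v.$$
The squares of the coefficients in stage $D$ sum to $1/D$. Using all large stages, and setting the other coefficients equal to zero, we obtain $(a_k)\in\ell_2$.

Fix $x\in\Omega$. The words $v$ with $x\in\Omega_v$ form a branch of $V_D$. If $g_v(x)>0$ then $v$ precedes all longer words on this branch, and if $g_v(x)<0$ then $v$ follows them. Therefore all the positive contributions at $x$ precede all the negative ones. It follows that two threshold sums at $x$, with thresholds tending to $0$ as $D\to\infty$, differ by
$$Z_D(x)=D^{-1}\sum_{v\in V_D}\one_{\Omega_v}(x)\max(g_v(x),0).$$

The variable $g_v$ is symmetric and independent of $\Omega_v$, with $\E g_v^2=1$ and $\E g_v^4\le3$. H\"older's inequality gives $\E|g_v|\ge1/\sqrt3$. For each fixed length of $v$ the sets $\Omega_v$ partition $\Omega$, and so $\E Z_D\ge1/\sqrt{12}$ and $\|Z_D\|_2\le1/\sqrt2$. The Paley--Zygmund inequality now yields $\mu(Z_D\ge1/7)\ge1/24$. Hence, on a set of measure at least $1/24$, we have $Z_D\ge1/7$ for infinitely many $D$. The threshold sums diverge on that set.
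\end{proof}

The system just constructed is a martingale difference sequence. It is therefore a convergence system in its original order, and is not a counterexample to Problem \ref{P:K}.

\section{Lemmas}\label{S:lem}

We next record three estimates for use in Section \ref{S:sel}. The first is a case of the pathwise Doob inequality of \cite{ABPST}, and its proof is short enough to repeat.

\begin{lem}\label{L:doob}
Let $d_1,\dots,d_K$ be real numbers. Put $s_0=0$, $s_j=d_1+\dots+d_j$, and $M_j=\max_{0\le i\le j}s_i$. Then
$$M_K^2\le4s_K^2-4\sum_{i=1}^KM_{i-1}d_i.$$
\end{lem}

\begin{proof}
If $M_i\ne M_{i-1}$ then $s_i=M_i$. Consequently,
$$s_i(M_i-M_{i-1})=M_i(M_i-M_{i-1})\ge\tfrac12(M_i^2-M_{i-1}^2).$$
Summation by parts gives
$$M_Ks_K=\sum_{i=1}^KM_{i-1}d_i+\sum_{i=1}^Ks_i(M_i-M_{i-1})\ge\sum_{i=1}^KM_{i-1}d_i+\tfrac12M_K^2.$$
The lemma follows from $M_Ks_K\le\frac14M_K^2+s_K^2$.
\end{proof}

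Bessel's inequality limits the number of functions $\ph_n$ which can correlate with one given function. Part (b) of the next lemma gives nearly the same limit for a whole increasing chain of functions. Part (a) is \eqref{E:RM} for Bessel sequences.

\begin{lem}\label{L:chain}
Let $(\ph_n)$ be a real Bessel sequence with bound $1$.
\begin{enumerate}
\item[(a)] If $m_1,\dots,m_K$ are distinct, then for all real $c_1,\dots,c_K$,
$$\Big\|\max_{j\le K}\Big|\sum_{i\le j}c_i\ph_{m_i}\Big|\,\Big\|_2^2\le(1+\log_2K)^2\sum_{i\le K}c_i^2.$$
\item[(b)] If $0=h_0\le h_1\le\dots\le h_K$ are functions in $L_2(\mu)$, then
$$\sum_n\max_{j\le K}|\langle h_j,\ph_n\rangle|^2\le(1+\log_2K)^2\|h_K\|_2^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=1+\lfloor\log_2K\rfloor$. For $0\le s<q$, let $\mathcal D_s$ be the collection of intervals $(p2^s,(p+1)2^s]$, with $p$ an integer, which are contained in $(0,K]$. For $1\le j\le K$, the interval $(0,j]$ is a disjoint union of at most one interval from each $\mathcal D_s$. Hence any real numbers $x_0=0,x_1,\dots,x_K$ satisfy
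\begin{equation}\label{E:dyadic}
\max_{j\le K}x_j^2\le q\sum_{s=0}^{q-1}\ \sum_{(u,v]\in\mathcal D_s}(x_v-x_u)^2.
\end{equation}
For (a), apply \eqref{E:dyadic} pointwise to the partial sums and integrate. For (b), apply it to $x_j=\langle h_j,\ph_n\rangle$ and sum over $n$. This bounds the left side of (b) by
$$q\sum_{s=0}^{q-1}\ \sum_{(u,v]\in\mathcal D_s}\|h_v-h_u\|_2^2.$$
For fixed $s$ the functions $h_v-h_u$ are nonnegative and their sum is at most $h_K$. Thus the sum of their squares is at most $h_K^2$, and (b) follows.
\end{proof}

The last lemma is our only large deviation estimate.

\begin{lem}\label{L:random}
Let $0<\delta\le1/2$. Let $S$ be a random subset of $\N$ such that the events $\{n\in S\}$ are independent and $\PP(n\in S)\le n^{-\delta}$. If $E\subset\N$ is a fixed set with $|E|\le B$, then for all $u\ge0$,
$$\PP\Big(\sum_{n\in S\cap E}w(n)>\frac2\delta\big(u+2B^{1-\delta/2}\big)\Big)\le e^{-u}.$$
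\end{lem}

\begin{proof}
By independence,
\begin{align*}
\E\exp\Big(\frac\delta2\sum_{n\in S\cap E}w(n)\Big)&\le\prod_{n\in E}\big(1+n^{-\delta}(en)^{\delta/2}\big)\\
&\le\exp\Big(e^{1/4}\int_0^Bx^{-\delta/2}\,dx\Big)\le\exp\big(2B^{1-\delta/2}\big).
\end{align*}
Markov's inequality completes the proof.
\end{proof}

\section{Random partitions and the subsystem problem}\label{S:sel}

We first treat real functions and a discrete set of coefficients. Fix $0<\delta\le1/2$ and a real Bessel sequence $(\ph_n)$ with bound $1$.

A {\em string} of length $K$ is a list $\sigma=(m_i,\ell_i,\theta_i)_{i=1}^K$ in which the {\em indices} $m_i$ are distinct natural numbers, the {\em levels} $\ell_1\le\dots\le\ell_K$ are integers, and $\theta_i\in\{-1,1\}$. The indices need not increase. To a string we associate the functions
$$d_i=\theta_i2^{-\ell_i}\sqrt{w(m_i)}\,\ph_{m_i},\qquad M_j(\sigma)=\max_{0\le p\le j}\sum_{i\le p}d_i,\qquad M(\sigma)=M_K(\sigma),$$
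and the numbers
$$\mass(\sigma)=\sum_{i=1}^K4^{-\ell_i}w(m_i),\qquad W(\sigma)=\sum_{i=1}^Kw(m_i).$$
For the empty string, $M$, $\mass$, and $W$ are zero. We say that $\sigma$ {\em lies in} $S\subset\N$ if all of its indices belong to $S$.

Let $(\kappa_n)$ be independent random variables with $\kappa_n$ uniform on $\{1,\dots,\lceil n^\delta\rceil\}$, and define
\begin{equation}\label{E:classes}
S_r=\{n\in\N:\kappa_n=r\}.
\end{equation}
Each $S_r$ satisfies the hypothesis of Lemma \ref{L:random}. The following theorem carries most of the work, and we divide its proof into three claims.

\begin{thm}\label{T:strings}
There is a constant $A_\delta$, depending only on $\delta$, such that with probability at least $3/4$ every string $\tau$ which lies in one of the sets $S_r$ satisfies
$$\|M(\tau)\|_2\le A_\delta\mass(\tau)^{1/2}.$$
\end{thm}

\begin{proof}
For $\ell\in\N$, let $\mathcal T_\ell$ be the set of nonempty strings $\sigma$ whose levels all belong to $[1,\ell]$ and which satisfy
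$$\mass(\sigma)\le1\qquad\text{and}\qquad\|M(\sigma)\|_2^2\le8.$$
For $\sigma\in\mathcal T_\ell$ define
$$E(\sigma,\ell)=\Big\{n\in\N:\max_j|\langle M_j(\sigma),\ph_n\rangle|>2^{-\ell}\Big\}.$$
Neither $\mathcal T_\ell$ nor $E(\sigma,\ell)$ depends on the random partition. Each entry of $\sigma$ contributes at least $4^{-\ell}$ to its mass, so $\sigma$ has length at most $4^\ell$. The functions $M_j(\sigma)$ increase with $j$, and hence Lemma \ref{L:chain}(b) gives
\begin{equation}\label{E:B}
|E(\sigma,\ell)|\le B_\ell:=8(2\ell+1)^24^\ell.
\end{equation}

\begin{claim}\label{C:event}
With probability at least $3/4$, for all $r,\ell\in\N$ and all $\sigma\in\mathcal T_\ell$ which lie in $S_r$,
\begin{equation}\label{E:event}
\sum_{n\in S_r\cap E(\sigma,\ell)}w(n)\le\frac2\delta\big(4W(\sigma)+4\ell+2B_\ell^{1-\delta/2}\big).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{C:event}]
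\renewcommand{\qedsymbol}{$\blacksquare$}
For fixed $r$, $\ell$, and $\sigma\in\mathcal T_\ell$, Lemma \ref{L:random} and \eqref{E:B} show that \eqref{E:event} fails with probability at most $e^{-4W(\sigma)-4\ell}$. If $\sigma$ lies in $S_r$, then $r\le\lceil m_1^\delta\rceil\le e^{W(\sigma)}$, so only these values of $r$ need to be considered. The total probability of failure is therefore at most
$$\sum_{\ell=1}^\infty e^{-4\ell}\sum_{\sigma\in\mathcal T_\ell}e^{-3W(\sigma)}.$$
For a string of length $K$ there are $2^K$ choices of signs and $\binom{K+\ell-1}{K}\le2^{K+\ell}$ choices of levels. Also, $\sum_me^{-3w(m)}=e^{-3}\sum_mm^{-3}<1/16$. Thus the last display is at most
$$\sum_{\ell=1}^\infty(2e^{-4})^\ell\sum_{K=1}^\infty4^{-K}<\frac14,$$
as required.
\end{proof}

From now on we fix a partition for which \eqref{E:event} holds. Since $4^{-\ell}B_\ell^{1-\delta/2}\le8(2\ell+1)^22^{-\delta\ell}$, we may choose $L\in\N$, depending only on $\delta$, so that
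\begin{equation}\label{E:L}
\frac2\delta\sum_{\ell>L}4^{-\ell}\big(4\ell+2B_\ell^{1-\delta/2}\big)\le\frac1{16}.
\end{equation}

Let $\tau$ be a string which lies in $S_r$ and satisfies $1/4<\mass(\tau)\le1$. We divide it into three strings $\tau_0$, $\sigma$, and $\tau'$, each with the order inherited from $\tau$. The string $\tau_0$ consists of the entries of level at most $L$. The remaining entries are examined one at a time, in order. Suppose that $\gamma$ is the string of entries accepted so far and that $(m,\ell,\theta)$ is the next entry. We accept it if
\begin{equation}\label{E:test}
|\langle M(\gamma),\ph_m\rangle|\le2^{-\ell},
\end{equation}
and we reject it otherwise. Let $\sigma$ consist of the accepted entries and $\tau'$ of the rejected ones.

\begin{claim}\label{C:accept}
Every initial segment $\gamma$ of $\sigma$ satisfies $\|M(\gamma)\|_2^2\le8$.
\end{claim}

\begin{proof}[Proof of Claim \ref{C:accept}]
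\renewcommand{\qedsymbol}{$\blacksquare$}
Write $\gamma=(m_i,\ell_i,\theta_i)_{i=1}^K$, with associated functions $d_i$. By \eqref{E:test} and the fact that $w\ge1$,
$$|\langle M_{i-1}(\gamma),d_i\rangle|\le4^{-\ell_i}\sqrt{w(m_i)}\le4^{-\ell_i}w(m_i).$$
Integrating the inequality of Lemma \ref{L:doob}, we obtain
$$\|M(\gamma)\|_2^2\le4\Big\|\sum_{i=1}^Kd_i\Big\|_2^2+4\sum_{i=1}^K|\langle M_{i-1}(\gamma),d_i\rangle|\le8\mass(\gamma).$$
The claim follows because $\mass(\gamma)\le\mass(\tau)\le1$.
\end{proof}

\begin{claim}\label{C:reject}
We have $\mass(\tau')\le(1-\delta/16)\mass(\tau)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{C:reject}]
\renewcommand{\qedsymbol}{$\blacksquare$}
For $\ell>L$, let $\sigma_\ell$ be the initial segment of $\sigma$ formed by its entries of level at most $\ell$. Suppose that an entry $(m,\ell,\theta)$ was rejected, and let $\gamma$ be the string against which it was tested. The levels of $\tau$ are nondecreasing, so $\gamma$ is an initial segment of $\sigma_\ell$. It is nonempty, because \eqref{E:test} failed. By Claim \ref{C:accept} we have $\sigma_\ell\in\mathcal T_\ell$, and the failure of \eqref{E:test} shows that
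$$m\in S_r\cap E(\sigma_\ell,\ell).$$
We may thus apply \eqref{E:event} at every level where a rejection occurs. Together with \eqref{E:L}, this gives
$$\mass(\tau')\le\frac8\delta\sum_{\ell>L}4^{-\ell}W(\sigma_\ell)+\frac1{16}.$$
An entry $(m_i,\ell_i,\theta_i)$ of $\sigma$ contributes $w(m_i)\sum_{\ell\ge\ell_i}4^{-\ell}$ to the sum on the right, so that sum equals $\frac43\mass(\sigma)$. Using $\mass(\sigma)\le\mass(\tau)-\mass(\tau')$ and $\mass(\tau)>1/4$, we find that
$$\mass(\tau')\le\frac{11}\delta\big(\mass(\tau)-\mass(\tau')\big)+\frac14\mass(\tau).$$
The claim follows, since $(11+\delta/4)/(11+\delta)\le1-\delta/16$.
\end{proof}

We can now finish the proof. For $K\in\N$, let $\alpha_K$ be the supremum of $\|M(\tau)\|_2/\mass(\tau)^{1/2}$ over all nonempty strings $\tau$ of length at most $K$ which lie in one of the sets $S_r$. It is finite by Lemma \ref{L:chain}(a). Adding the same integer to all levels of a string does not change this ratio, so it suffices to consider strings with $1/4<\mass(\tau)\le1$.

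Divide such a string as above. Every partial sum for $\tau$ is a sum of partial sums for $\tau_0$, $\sigma$, and $\tau'$, and therefore
$$0\le M(\tau)\le M(\tau_0)+M(\sigma)+M(\tau').$$
The string $\tau_0$ has length at most $4^L$, so $\|M(\tau_0)\|_2\le2L+1$ by Lemma \ref{L:chain}(a). Claim \ref{C:accept} gives $\|M(\sigma)\|_2\le3$, and Claim \ref{C:reject} gives
$$\|M(\tau')\|_2\le\alpha_K\mass(\tau')^{1/2}\le(1-\delta/32)\,\alpha_K\mass(\tau)^{1/2}.$$
Dividing by $\mass(\tau)^{1/2}>1/2$ and taking the supremum, we arrive at
$$\alpha_K\le4(L+2)+(1-\delta/32)\,\alpha_K.$$
Hence $\alpha_K\le128(L+2)/\delta$ for every $K$, which proves Theorem \ref{T:strings}.
\end{proof}

It remains to pass from strings to general coefficients and to check that the classes are large.

\begin{proof}[Proof of Theorem \ref{T:part}]
We use the random partition \eqref{E:classes}, for which (i) always holds.

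Fix $r$ and let $X_N=|S_r\cap[1,N]|$. If $r^{1/\delta}\le n\le N$, then $\PP(n\in S_r)\ge1/(2N^\delta)$. Hence $\E X_N\ge N^{1-\delta}/3$ for large $N$. The variance of $X_N$ is at most its mean, so Chebyshev's inequality gives $\PP(X_N<\E X_N/2)\le4/\E X_N$. By the Borel--Cantelli lemma, almost surely $X_{2^s}\ge2^{s(1-\delta)}/6$ for all large $s$. As $X_N$ increases with $N$ and there are countably many $r$, property (ii) holds almost surely.

The real parts of the functions $\ph_n$ form a real Bessel sequence with bound $1$, and so do the imaginary parts. We may therefore fix a partition which satisfies (ii) and for which the conclusion of Theorem \ref{T:strings} holds for both of these sequences.

Let $m_i$, $t_i$, and $c_i$ be as in (iii). Let $\ell_i$ be the integer with $t_i\le4^{-\ell_i}<4t_i$, so that $\ell_1\le\dots\le\ell_K$. Suppose first that the functions and the coefficients are real. The vector $(c_i)$ is a convex combination of the vectors $\big(\theta_i2^{-\ell_i}\sqrt{w(m_i)}\big)$ with $\theta\in\{-1,1\}^K$. For each such vector, the maximal function in \eqref{E:part} is at most $M(\tau_\theta)+M(\tau_{-\theta})$, where $\tau_\theta=(m_i,\ell_i,\theta_i)_{i=1}^K$. Since $\mass(\tau_\theta)\le4\sum t_iw(m_i)$, convexity gives \eqref{E:part} with the constant $4A_\delta$.

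In general, we separate the real and imaginary parts of both $c_i$ and $\ph_{m_i}$. This produces four sums of the kind just treated, so (iii) holds with $C_\delta=16A_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Theorem \ref{T:part} with $\delta=\min(\vp,1)/4$, and let $n_1<n_2<\cdots$ enumerate $S_1$. The required growth is \eqref{E:growth}.

Let $(a_k)\in\ell_2$. The numbers $|a_k|^2/w(n_k)$ tend to $0$, so the support of $(a_k)$ has a listing $(k_i)$ as in the statement. Put
$$m_i=n_{k_i},\qquad c_i=a_{k_i},\qquad t_i=|c_i|^2/w(m_i).$$
By \eqref{E:part} and monotone convergence, for every $J\ge0$,
$$\Big\|\sup_{j>J}\Big|\sum_{J<i\le j}c_i\ph_{m_i}\Big|\,\Big\|_2\le C_\delta\Big(\sum_{i>J}|c_i|^2\Big)^{1/2}.$$
The case $J=0$ is \eqref{E:main}. Letting $J\to\infty$ shows that the partial sums are Cauchy almost everywhere.

Finally, if $(a_k)$ is monotone, then $|a_k|^2/w(n_k)$ decreases along the support of $(a_k)$. In that case $k_1<k_2<\cdots$, and the series is summed in its original order.
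\end{proof}

\end{document}
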